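\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A.1}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hi}{\mathbb{H}^{\circ}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\dn}{\Lambda_\gamma}
\DeclareMathOperator{\sgn}{sgn}

\title[Reconstruction in the discrete half plane]
{Reconstruction of conductivities and potentials in the discrete half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Calder\'on's problem on the infinite square lattice in a half
plane, with coefficients that are unknown everywhere and need not converge
at infinity. We reconstruct the conductivity from the Dirichlet to Neumann
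map under a one-sided condition on its average anisotropy along diagonals.
This covers isotropic and independent random conductivities of any finite
contrast. As a consequence, every bounded real potential is determined by
the boundary values of its Green function at a single energy below the
spectrum. Some condition on the conductivity is needed: for every
$\kappa>3$ we construct a continuum of conductivities with values in
$[1,\kappa]$ and the same Dirichlet to Neumann map.
\end{abstract}
\maketitle

\section{Introduction}

Let $\HH=\Z\times\{0,1,2,\dots\}$, with boundary
$\partial\HH=\Z\times\{0\}$ and interior $\Hi=\HH\setminus\partial\HH$. Two
nearest neighbours $p,q$ are joined by an edge, written $p\sim q$, unless
both lie on the boundary. A \emph{conductivity} is a positive function
$\gamma$ on the edges. For finitely supported $f$ consider the problem
\begin{align}\label{dirichlet}
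\begin{split}
\sum_{q\sim p}\gamma(pq)\bigl(u(p)-u(q)\bigr)&=0,\qquad p\in\Hi,\\
u(x,0)&=f(x),\qquad x\in\Z.
\end{split}
\end{align}
If $\gamma$ is bounded there is exactly one bounded solution $u$. In
general we take the solution given by the minimal Green function, see
Section \ref{outline}. Write $v_x$ for the conductivity of the edge from
$(x,0)$ to $(x,1)$. The Dirichlet to Neumann map is
\[
(\dn f)(x)=v_x\bigl(u(x,0)-u(x,1)\bigr),
\]
and we identify it with its matrix $\dn(x,x')$. We ask whether $\gamma$ can
be found from $\dn$. This is the lattice model for electrical prospecting,
where an unbounded medium is accessible only from its surface.

The corresponding question for the equation $\nabla\cdot\gamma\nabla u=0$
goes back to Calder\'on \cite{calderon}. For plane domains Nachman
\cite{nachman} gave a reconstruction method based on exponentially growing
solutions, Astala and P\"aiv\"arinta \cite{AP} proved uniqueness for all
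scalar conductivities bounded above and below, and Bukhgeim \cite{bukhgeim}
treated the Schr\"odinger equation at a fixed energy. The theorem of
\cite{AP} also holds in a half plane with no condition at infinity
\cite{ALP}.

For finite planar networks the theory is complete. Curtis and Morrow
\cite{CM} recovered the conductivity of a rectangular piece of the lattice,
and the recoverable networks in a disc were classified in \cite{CGV} and
\cite{CIM}. In these works one finds a minor of the Dirichlet to Neumann
matrix that vanishes when a certain edge at the boundary is deleted or
contracted. This determines the edge, which is then removed. In a rectangle
the process starts at a corner.

Less is known for infinite graphs. Berezanskii \cite[Chapter VII]{berez}
recovered a difference operator in a half plane from its spectral matrix,
which amounts to data at all energies. At one energy, Isozaki and Morioka
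\cite{IM} and Ando, Isozaki and Morioka \cite{AIM} recovered finitely
supported perturbations of a lattice by reducing to a finite network. Jekel
\cite{jekel} extended layer stripping to a class of infinite networks,
using the Cauchy data of all solutions regardless of their growth. On $\HH$
those data contain no information, because every pair of sequences is the
Cauchy data of some solution. Lam and Pylyavskyy \cite{LP1} studied
networks on a cylinder through their periodic covers, and found a
non-uniqueness that has no counterpart in the disc. We are not aware of a
uniqueness theorem or a counterexample for $\HH$ with a general unknown
conductivity. The difficulty is that $\HH$ has no corner. Any family of
disjoint paths between boundary points can make a detour around a given
interior edge, so the minors used in the finite theory do not vanish.

Our hypothesis is stated in terms of \emph{staircases}. These are the
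infinite paths that go alternately one step up and one step sideways,
beginning with a step up and always turning to the same side. At each
vertex of a staircase $\Gamma$ after the first, a horizontal edge $e$ of
$\Gamma$ meets a vertical edge $e'$ of $\Gamma$. Let $R_n(\Gamma)$ be the
product of the ratios $\gamma(e)/\gamma(e')$ over the first $n$ of these
vertices.

\begin{theorem}\label{main}
For every $K\geq1$ there is $\epsilon(K)>0$ with the following property.
Suppose that
\begin{equation}\label{elliptic}
\gamma(e)\leq K\gamma(e')
\end{equation}
for all but finitely many pairs of edges $e,e'$ with a common endpoint, and
that
\begin{equation}\label{drift}
\liminf_{n\to\infty}\frac1n\log R_n(\Gamma)>-\epsilon(K)
\quad\text{for every staircase }\Gamma.
\end{equation}
Then $\gamma$ is recovered from $\dn$ by the algorithm of Section
\ref{outline}.
\end{theorem}

The algorithm does not involve $K$. Hence two conductivities that satisfy
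the hypotheses and have the same Dirichlet to Neumann map are equal.

\begin{corollary}\label{classes}
There is an absolute constant $\kappa_0>1$ such that $\gamma$ is recovered
from $\dn$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\gamma$ is isotropic, that is $\gamma(pq)=\sigma(p)\sigma(q)$,
where $\sigma>0$ and $\sigma(p)/\sigma(q)$ is bounded for $p\sim q$.
\item[(b)] The $\gamma(e)$ are independent and identically distributed in a
compact subset of $(0,\infty)$. Here the conclusion holds almost surely.
\item[(c)] $\limsup_{e\to\infty}\gamma(e)<\kappa_0\liminf_{e\to\infty}\gamma(e)$.
\end{enumerate}
\end{corollary}

Case (a) is a lattice counterpart of the half plane theorem in \cite{ALP}.
It also solves the fixed energy problem for the operator
\[
(H_Vu)(p)=(4+V(p))u(p)-\sum_{q\sim p,\ q\in\Hi}u(q)
\quad\text{on }\ell^2(\Hi),
\]
with no assumption of decay or smallness on the potential.

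\begin{theorem}\label{schrodinger}
Let $V:\Hi\to\R$ be bounded, and let $E$ be a real number below the
spectrum of $H_V$. Then $V$ can be reconstructed from $E$ and the matrix
\[
M(x,x')=(H_V-E)^{-1}\bigl((x,1),(x',1)\bigr),\qquad x,x'\in\Z.
\]
\end{theorem}

Uniform ellipticity alone does not give uniqueness, although every finite
rectangle in $\HH$ is recoverable from its own boundary.

\begin{theorem}\label{counter}
For every $\kappa>3$ there is a one-parameter family of distinct
conductivities with values in $[1,\kappa]$, all having the same Dirichlet
to Neumann map. The difference of any two of them decays exponentially.
\end{theorem}

Thus the best constant $\kappa_0$ in Corollary \ref{classes} lies in
$(1,3]$. We do not determine its value.

Several ingredients of the proofs are known. The positivity of the minors
and the use of paths of alternating sign come from \cite{CIM} and
\cite{fomin}. Limits of ratios of minors were used to extract parameters
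from infinite totally nonnegative matrices in \cite{LP1} and \cite{LP2},
and \cite{LP2} shows that infinite factorizations need not be unique. Our
growth estimate is a lattice form of the classical growth lemma in narrow
domains \cite{landis}. The counterexample uses the discrete Moutard
transformation \cite{NS}, \cite{DGNS}.

Section \ref{outline} fixes the notation and states the algorithm, and
Sections \ref{special}--\ref{strip} justify it. Theorem \ref{counter} is
proved in Section \ref{example}, with an algebraic lemma left to the
appendix.

\section{Outline of the method}\label{outline}

Put $\gamma(p)=\sum_{q\sim p}\gamma(pq)$. For a finite set $B\subset\Hi$
let $L_B$ be the matrix indexed by $B$ with diagonal entries $\gamma(p)$,
entries $-\gamma(pq)$ for $p\sim q$, and zeros elsewhere. It is positive
definite. Let $B_N=\{(x,y):|x|\leq N,\ 1\leq y\leq N\}$ and
$G_N=L_{B_N}^{-1}$, extended by zero outside $B_N$. We call $u$
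\emph{harmonic} at $p$ if the first equation in \eqref{dirichlet} holds at
$p$.

We use the random walk that steps from $p$ to $q$ with probability
$\gamma(pq)/\gamma(p)$ and is stopped on $\partial\HH$; see
\cite[Chapter 2]{LyonsPeres} for the standard facts that follow. The number
$G_N(p,q)\gamma(q)$ is the expected number of visits to $q$ before the walk
from $p$ leaves $B_N$. Hence $G_N$ increases to a finite limit $G$. The
walk from $p$ ends at $(x,0)$ with probability $G(p,(x,1))v_x$, and the
solution of \eqref{dirichlet} that defines $\dn$ is
\[
u(p)=\sum_xG(p,(x,1))\,v_xf(x),\qquad p\in\Hi.
\]
If $\gamma$ is bounded, the network is recurrent by comparison with $\Z^2$.
The walk then reaches the boundary almost surely, and $u$ is the only
bounded solution. With $\Gr(x,x')=G((x,1),(x',1))$ we have
\begin{equation}\label{dnformula}
\dn(x,x')=v_x\delta_{xx'}-v_x\Gr(x,x')v_{x'}.
\end{equation}

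For a matrix $M$ indexed by $\Z$, and for $x\in\Z$, $d\in\{0,1\}$ and
$k\geq1$, define the Schur complement
\[
S_k^d(M;x)=
\frac{\det\bigl(M(x-m,x+d+l)\bigr)_{0\leq m,l\leq k}}
     {\det\bigl(M(x-m,x+d+l)\bigr)_{1\leq m,l\leq k}}.
\]
Adding a number to the entry $M(x,x+d)$ adds the same number to
$S_k^d(M;x)$. So \eqref{dnformula} gives
\begin{equation}\label{schurdn}
S_k^0(\dn;x)=v_x-v_x^2\,S_k^0(\Gr;x).
\end{equation}
We will show that $S_k^d(\Gr;x)$ is well defined and positive. The main
step is to prove that it tends to zero as $k\to\infty$.

Let $h_x$ be the conductivity of the edge from $(x,1)$ to $(x+1,1)$. Let
$\hat\gamma(e)=\gamma(e+(0,1))$ be the conductivity on $\HH$ that remains
when the edges carrying $v_x$ and $h_x$ are removed and the lattice is
moved down one step. Finally, let $J$ be the symmetric tridiagonal matrix
with
\[
J(x,x)=v_x+h_{x-1}+h_x,\qquad J(x,x+1)=-h_x.
\]
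The reconstruction has four steps.
\begin{enumerate}
\item Compute $v_x=\lim_{k\to\infty}S_k^0(\dn;x)$ for every $x$.
\item Find $\Gr$ from \eqref{dnformula}. Let $\Gr_n$ be its restriction to
$|x|,|x'|\leq n$, and form the entrywise limit
$T=\lim_{n\to\infty}\Gr_n^{-1}$.
\item Compute $h_x=-\lim_{k\to\infty}S_k^1(T;x)$ for every $x$.
\item Put $\Lambda_{\hat\gamma}=T-J$ and repeat with $\hat\gamma$ in place
of $\gamma$.
\end{enumerate}
Each edge is reached after finitely many rounds.

\section{Two special solutions}\label{special}

In this section $\gamma$ is arbitrary. Fix $d\in\{0,1\}$, $k\geq1$ and
$N\geq k+2$, and write $B=B_N$. Put
\[
a_m=(-m,1),\qquad b_m=(d+m,1),\qquad 0\leq m\leq k,
\]
so that $a_0=b_0$ when $d=0$. By planarity,
\begin{equation}\label{planar}
\begin{gathered}
\text{if $m>m'$ and $l<l'$, every path in $\Hi$ from $a_m$ to $b_l$}\\
\text{meets every path in $\Hi$ from $a_{m'}$ to $b_{l'}$.}
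\end{gathered}
\end{equation}
Consider the matrices
\[
A_0=\bigl(G_N(a_m,b_l)\bigr)_{0\leq m,l\leq k},\qquad
A_1=\bigl(G_N(a_m,b_l)\bigr)_{1\leq m,l\leq k}.
\]
The first lemma is a form of the path expansion in \cite{CIM} and
\cite{fomin}.

\begin{lemma}\label{positive}
The numbers $\det A_0$ and $\det A_1$ are bounded below by a positive
constant independent of $N$. Both $\det L_B\det A_0$ and $\det L_B\det A_1$
are affine functions of the conductivity of any single edge.
\end{lemma}

\begin{proof}
We treat $A_0$; for $A_1$ omit the index $0$. Let $L(t)$ be obtained from
$L_B$ by subtracting $t_m$ from the entry $(b_m,a_m)$ for $0\leq m\leq k$.
Then
\[
\det L(t)=\det L_B\,\det\bigl(I-\operatorname{diag}(t_0,\dots,t_k)A_0\bigr),
\]
so the coefficient of $t_0\cdots t_k$ in $\det L(t)$ is
$(-1)^{k+1}\det L_B\det A_0$. Changing one conductivity changes $L(t)$ by a
multiple of a fixed matrix of rank at most one. This proves the second
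assertion.

Now expand $\det L(t)$ over permutations of $B$ and split these into
cycles. In a term containing $t_0\cdots t_k$, the cycles that use the $t_m$
consist of disjoint self-avoiding paths $\omega_m$ from $a_m$ to
$b_{\pi(m)}$, for some permutation $\pi$, joined by the steps from $b_l$ to
$a_l$. A path may consist of one vertex. There is one such cycle for each
cycle of $\pi$, and each contributes a factor $-1$. Hence
\[
\det A_0=\sum_{\pi}\sgn\pi\sum_{\omega}
\frac{\det L_{B\setminus\omega}}{\det L_B}\prod_{e\in\omega}\gamma(e),
\]
where $\omega$ runs over these families of paths. By \eqref{planar} only
the identity permutation occurs, so all terms are positive. One term comes
from the paths that go from $a_m$ up to height $m+1$, across, and down to
$b_m$. By the Hadamard--Fischer inequality this term is at least
$\prod_{e\in\omega}\gamma(e)\prod_{p\in\omega}\gamma(p)^{-1}$, which does
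not depend on $N$.
\end{proof}

Put $s=\det A_0/\det A_1>0$. By the lemma, $S_k^d(\Gr;0)$ is well defined
and positive, and it is the limit of $s$ as $N\to\infty$. Since $A_1$ is
invertible, there are unique functions
\[
\varphi=\sum_{l=0}^k\xi_l\,G_N(\cdot,b_l),\qquad
\psi=\sum_{m=0}^k\eta_m\,G_N(\cdot,a_m),\qquad \xi_0=\eta_0=1,
\]
with $\varphi(a_m)=\psi(b_m)=0$ for $1\leq m\leq k$. They satisfy
$\varphi(a_0)=\psi(b_0)=s$. In $B$, the function $\varphi$ is harmonic
except at the $b_l$, and $\psi$ is harmonic except at the $a_m$. The next
lemma shows that their gradients cannot both be large on the same edge.

\begin{lemma}\label{product}
For every edge $pq$ in $B$,
\[
\gamma(pq)\,|\varphi(p)-\varphi(q)|\,|\psi(p)-\psi(q)|\leq s.
\]
\end{lemma}

\begin{proof}
Regard $t=\gamma(pq)$ as a variable, and let a dot denote $d/dt$. We have
$s=\eta^TA_0\xi$. The vectors $A_0\xi$ and $A_0^T\eta$ vanish except in the
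coordinate $0$, where $\dot\xi$ and $\dot\eta$ vanish. Hence
$\dot s=\eta^T\dot A_0\xi$. With $w=\delta_p-\delta_q$ we have
$\dot G_N=-G_Nww^TG_N$, and therefore
\[
\dot s=-\bigl(\varphi(p)-\varphi(q)\bigr)\bigl(\psi(p)-\psi(q)\bigr).
\]
By Lemma \ref{positive}, $s$ is the quotient of two affine functions of $t$
that are positive for all $t>0$. Such a function $\ell$ has nonnegative
coefficients, so $0\leq t\dot\ell/\ell\leq1$. It follows that
$|t\dot s|\leq s$.
\end{proof}

Each of the two solutions can be computed exactly along one staircase. For
$m\geq0$ put
\[
z_m^-=(-m,m),\quad p_m^-=(-m,m+1),\qquad
z_m^+=(d+m,m),\quad p_m^+=(d+m,m+1).
\]
Let $\Gamma^\pm$ be the staircase $z_0^\pm,p_0^\pm,z_1^\pm,p_1^\pm,\dots$,
and let $\gamma_m^\pm=\gamma(z_m^\pm p_m^\pm)$.

\begin{lemma}\label{stair}
If $2m\leq k$, then $\varphi(z_m^-)=\psi(z_m^+)=0$ and
\[
\gamma_m^-\,\varphi(p_m^-)^2=s^2v_0R_{2m}(\Gamma^-),\qquad
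\gamma_m^+\,\psi(p_m^+)^2=s^2v_dR_{2m}(\Gamma^+).
\]
\end{lemma}

\begin{proof}
We consider $\varphi$ and drop the superscript. The function $\varphi$
vanishes on $\partial\HH$ and at $(x,1)$ for $-k\leq x\leq-1$, and it is
harmonic at the points of $B$ with $x\leq-1$. If a function is harmonic at
a point and vanishes there and at three neighbours, it vanishes at the
fourth. Induction on $y$ gives
\[
\varphi(x,y)=0\qquad\text{for }y-k-1\leq x\leq-y.
\]
For $1\leq l\leq k/2$ this set contains $z_l$ and its left and lower
neighbours. The equation at $z_l$ therefore reads
\[
\gamma(p_{l-1}z_l)\,\varphi(p_{l-1})+\gamma_l\,\varphi(p_l)=0.
\]
The claim follows, since $\varphi(p_0)=s$, $\gamma_0=v_0$ and
\[
R_{2m}(\Gamma)=\prod_{l=1}^m\frac{\gamma(p_{l-1}z_l)^2}{\gamma_{l-1}\gamma_l}
=\frac{\gamma_m}{\gamma_0}
\prod_{l=1}^m\Bigl(\frac{\gamma(p_{l-1}z_l)}{\gamma_l}\Bigr)^2.
\]
The argument for $\psi$ is the mirror image.
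\end{proof}

\section{From $\dn$ to the boundary edges}\label{limit}

We now show that $\psi$ grows exponentially on the way from $\Gamma^+$ to
$\Gamma^-$, and that $\varphi$ grows in the opposite direction. The reason
is that many disjoint nodal domains join the two staircases, so one of them
must be narrow. Put
\[
\theta=\bigl(1-(4K)^{-18}\bigr)^{1/4},\qquad
\epsilon(K)=\tfrac1{12}\log(1/\theta).
\]
Choose $n_0\geq16$ so that \eqref{elliptic} holds for all pairs of edges
that meet at a height greater than $n_0$. From a vertex at such a height,
every step of the walk has probability at least $1/(4K)$.

\begin{lemma}\label{growth}
Let $n\geq n_0$ and $k\geq6n$. There is an integer $m$ with $2n\leq m<3n$
such that
\begin{align}
|\psi(p_m^+)|&\leq\theta^n|\psi(p_m^-)|,&
|\varphi(p_m^-)|&\leq\theta^n|\varphi(p_m^+)|,\label{grow}\\
\psi(p_m^-)\,\psi(z_{m+1}^-)&\leq0,&
\varphi(p_m^+)\,\varphi(z_{m+1}^+)&\leq0.\label{signs}
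\end{align}
\end{lemma}

\begin{proof}
For $\delta>0$ let $\psi_\delta$ be the linear combination of the functions
$G_N(\cdot,a_m)$ with $\psi_\delta(b_0)=s$ and
$\psi_\delta(b_l)=(-1)^l\delta$ for $1\leq l\leq k$. It exists because
$A_0$ is invertible, and $\psi_\delta\to\psi$ as $\delta\to0$. Let $D_l$ be
the component of $\{p\in B:(-1)^l\psi_\delta(p)>0\}$ that contains $b_l$.
Define $\varphi_\delta$ and the sets $D_l'\ni a_l$ in the same way, with
the roles of the points $a_l$ and $b_l$ exchanged.

We first locate these sets. At the neighbours of $D_l$ outside $D_l$ we
have $(-1)^l\psi_\delta\leq0$. By the maximum principle $\psi_\delta$ is
not harmonic on all of $D_l$, so $D_l$ contains some point $a_{\pi(l)}$.
The sets $D_l$ and $D_{l+1}$ are disjoint, so \eqref{planar} gives
$\pi(l)<\pi(l+1)$. Thus $\pi(l)=l$, however $\pi$ was chosen. Consequently
$a_l$ is the only one of $a_0,\dots,a_k$ in $D_l$. In particular the
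components $D_0,\dots,D_k$ are distinct, and hence disjoint.

Let $\omega_l$ be a self-avoiding path in $D_l$ from $a_l$ to $b_l$. We
claim that its $y$th vertex is $(-l,y)$ whenever $y-1\leq l\leq k-y+1$.
This is clear for $y=1$. Suppose that it holds up to $y$, and let
$y\leq l\leq k-y$. The vertex $(-l,y)$ is not $b_l$. Its horizontal
neighbours lie on $\omega_{l-1}$ and $\omega_{l+1}$, and its lower
neighbour is either on $\partial\HH$ or already visited. So the next vertex
is $(-l,y+1)$, which proves the claim. The same reasoning applies at the
other end of the paths, and we obtain
\begin{equation}\label{forced}
(-l,y)\in D_l,\quad(d+l,y)\in D_l
\qquad\text{for }y\geq1,\quad y-1\leq l\leq k-y+1.
\end{equation}

Let $2n\leq m<3n$, so that $2m+2\leq k$. By \eqref{forced} we have
$p_m^\pm\in D_m$ and $z_{m+1}^-\in D_{m+1}$, which gives the first
inequality of \eqref{signs} for $\psi_\delta$. Moreover, the horizontal
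neighbours of the column $\{(-m,y):1\leq y\leq m\}$ lie outside $D_m$. So a
path in $D_m$ from $p_m^+$ cannot reach $a_m$ without first passing through
$p_m^-$. Start the walk at $p_m^+$, and stop it when it reaches $p_m^-$ or
leaves $D_m$. Until then it visits only points where $\psi_\delta$ is
harmonic. By optional stopping,
\begin{equation}\label{stopping}
|\psi_\delta(p_m^+)|\leq P_m\,|\psi_\delta(p_m^-)|,
\end{equation}
where $P_m$ is the probability of reaching $p_m^-$ before leaving $D_m$.
The mirror images of these statements hold for $\varphi_\delta$ and $D_m'$.

It remains to choose $m$. Let $Q_m^\pm=\{z:|z-p_m^\pm|_\infty\leq n\}$.
These squares lie above height $n$. For each sign, the $n$ squares with
$2n\leq m<3n$ are contained in one square with $9n^2$ vertices. Since the
$D_m$ are disjoint, and so are the $D_m'$, there is an $m$ with
\[
\#(D_m\cap Q_m^+)+\#(D_m'\cap Q_m^-)\leq18n.
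\]
For $1\leq r\leq n$ the set $C_r=\{z:|z-p_m^+|_\infty=r\}$ is a circuit
with $8r$ vertices. At least $n/2-4$ of these circuits have $r\geq5$ and
contain at most $36$ points of $D_m$. From any point of such a circuit one
can leave $D_m$ in at most $18$ steps along the circuit. So, from its first
visit to such a $C_r$, the walk has probability at least $(4K)^{-18}$ of
leaving $D_m$ before it reaches distance $r+1$ from $p_m^+$. The point
$p_m^-$ lies outside $Q_m^+$. The strong Markov property therefore gives
\[
P_m\leq\bigl(1-(4K)^{-18}\bigr)^{n/2-4}\leq\theta^n.
\]
The same bound holds for the walk in $D_m'$ started at $p_m^-$.

We have proved \eqref{grow} and \eqref{signs} for $\varphi_\delta$ and
$\psi_\delta$, with $m$ depending on $\delta$. Let $\delta\to0$ along a
sequence on which $m$ is constant.
\end{proof}

\begin{theorem}\label{decay}
Under the hypotheses of Theorem \ref{main}, for every $x\in\Z$ and
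$d\in\{0,1\}$ there is a constant $C$ such that
\[
0<S_k^d(\Gr;x)\leq C\theta^{k/12},\qquad k\geq1.
\]
\end{theorem}

\begin{proof}
The hypotheses are invariant under horizontal translations, so we take
$x=0$. Let $k$ be large, let $n=\lfloor k/6\rfloor$, and take $m$ from
Lemma \ref{growth}. We apply Lemma \ref{product} to the edge
$p_m^-z_{m+1}^-$. Its conductivity is at least $\gamma_m^-/K$, and
$\varphi(z_{m+1}^-)=0$ by Lemma \ref{stair}. By \eqref{signs} the increment
of $\psi$ along this edge has modulus at least $|\psi(p_m^-)|$. Thus
$\gamma_m^-|\varphi(p_m^-)\psi(p_m^-)|\leq Ks$. The edge $p_m^+z_{m+1}^+$
gives $\gamma_m^+|\varphi(p_m^+)\psi(p_m^+)|\leq Ks$ in the same way. By
\eqref{grow},
\[
\gamma_m^-\,|\varphi(p_m^-)\psi(p_m^+)|\leq K\theta^ns,\qquad
\gamma_m^+\,|\varphi(p_m^-)\psi(p_m^+)|\leq K\theta^ns.
\]
We multiply these inequalities and insert Lemma \ref{stair}, which yields
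\[
s^2\,v_0v_d\,R_{2m}(\Gamma^-)R_{2m}(\Gamma^+)\leq K^2\theta^{2n}.
\]
By \eqref{drift}, for all $n$ beyond a bound independent of $N$,
\[
R_{2m}(\Gamma^\pm)\geq e^{-2m\epsilon(K)}\geq e^{-6n\epsilon(K)}=\theta^{n/2}.
\]
Hence $s\leq K(v_0v_d)^{-1/2}\theta^{n/2}$. Letting $N\to\infty$ completes
the proof.
\end{proof}

Together with \eqref{schurdn} this justifies the first step of the
algorithm.

\begin{corollary}\label{spikes}
Under the hypotheses of Theorem \ref{main}, $S_k^0(\dn;x)$ converges to
$v_x$ at an exponential rate, for every $x\in\Z$.
\end{corollary}

\section{From the boundary edges to $\gamma$ and $V$}\label{strip}

To continue we need the Dirichlet to Neumann map of $\hat\gamma$. The
following lemma holds for every conductivity.

\begin{lemma}\label{peel}
The matrices $\Gr_n$ are invertible, and $\Gr_n^{-1}$ converges entrywise
to $T=J+\Lambda_{\hat\gamma}$.
\end{lemma}

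\begin{proof}
For $|x|,|x'|\leq n$ let $\Pi_n(x,x')$ be the probability that the walk
from $(x,1)$ returns to $\{-n,\dots,n\}\times\{1\}$ and does so first at
$(x',1)$. Let $D$ be the diagonal matrix with entries $\gamma((x,1))$.
Counting visits gives $\Gr_nD=\sum_{j\geq0}\Pi_n^j$, and hence
\[
\Gr_n^{-1}=D(I-\Pi_n).
\]
Define $\Pi$ in the same way, using the first return to $\Z\times\{1\}$. If
a trajectory returns to this row at all, the two return times agree for
large $n$. So $\Pi_n(x,x')\to\Pi(x,x')$ by dominated convergence.

Let $\hat v_x$ and $\hat\Gr$ be the quantities $v_x$ and $\Gr$ for
$\hat\gamma$. The walk from $(x,2)$ first meets $\Z\times\{1\}$ at $(x',1)$
with probability $\hat\Gr(x,x')\hat v_{x'}$. Conditioning on the first
step, we find
\[
\gamma((x,1))\,\Pi(x,x')
=h_x\delta_{x+1,x'}+h_{x-1}\delta_{x-1,x'}+\hat v_x\hat\Gr(x,x')\hat v_{x'}.
\]
Since $\gamma((x,1))=v_x+h_{x-1}+h_x+\hat v_x$, the lemma follows from
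\eqref{dnformula} for $\hat\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step (1) is Corollary \ref{spikes}, and steps (2) and (4) are Lemma
\ref{peel}. The only nonzero entry of $J$ that enters $S_k^1(T;x)$ is
$J(x,x+1)$, and no diagonal entry of $T$ enters it. Hence
\[
S_k^1(T;x)=-h_x-\hat v_x\hat v_{x+1}S_k^1(\hat\Gr;x).
\]
The conductivity $\hat\gamma$ again satisfies \eqref{elliptic} and
\eqref{drift}, so the last term tends to zero by Theorem \ref{decay}. This
proves step (3), and shows that the procedure can be repeated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
In cases (a) and (b) condition \eqref{elliptic} holds for some $K$. In case
(a), if $\Gamma$ has vertices $w_0,w_1,\dots$, the product telescopes:
\[
R_{2m}(\Gamma)=\frac{\sigma(w_1)}{\sigma(w_0)}\,
\frac{\sigma(w_{2m})}{\sigma(w_{2m+1})}.
\]
So $\log R_n(\Gamma)$ is bounded and \eqref{drift} holds. In case (b) the
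strong law of large numbers gives $n^{-1}\log R_n(\Gamma)\to0$ almost
surely for each of the countably many staircases. In case (c) both
conditions hold with $K=2$ if we take $\kappa_0=\min(2,e^{\epsilon(2)})$.
\end{proof}

We pass from potentials to isotropic conductivities by the usual
substitution of a positive solution. This solution may decay exponentially,
which is why Theorem \ref{main} assumes only the local bound
\eqref{elliptic}.

\begin{proof}[Proof of Theorem \ref{schrodinger}]
Replacing $V$ by $V-E$, we may assume that $E=0$ and $c\leq H_V\leq C$ with
$0<c<C$. The matrix $W=I-H_V/C$ has nonnegative entries and norm at most
$1-c/C$, and it only connects equal or neighbouring points. Therefore
\[
g=H_V^{-1}=C^{-1}\sum_{j\geq0}W^j
\]
has positive entries that decay exponentially in $|p-q|$. The same series
shows that the inverses of the restrictions of $H_V$ to $B_N$ increase
entrywise to $g$.

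Put $\sigma=1$ on $\partial\HH$ and $\sigma(p)=\sum_xg(p,(x,1))$ on $\Hi$.
Then $\sigma$ is positive and bounded, and
\begin{equation}\label{ground}
(4+V(p))\,\sigma(p)=\sum_{q\sim p}\sigma(q),\qquad p\in\Hi.
\end{equation}
The ratio $\sigma(q)/\sigma(p)$ is bounded for $q\sim p$. For $p\in\Hi$
this follows from \eqref{ground}, and for $p\in\partial\HH$ from the
boundedness of $\sigma$. So $\gamma(pq)=\sigma(p)\sigma(q)$ is covered by
Corollary \ref{classes}(a).

By \eqref{ground}, $L_{B_N}(p,q)=\sigma(p)H_V(p,q)\sigma(q)$ for
$p,q\in B_N$. Hence $G(p,q)=g(p,q)/(\sigma(p)\sigma(q))$. Since
$v_x=\sigma(x,1)$, formula \eqref{dnformula} becomes
\[
\dn(x,x')=\delta_{xx'}\sum_{x''}M(x,x'')-M(x,x').
\]
Thus $M$ gives $\dn$, and $\dn$ gives $\gamma$. The vertical edges then
give $\sigma$, starting from $\sigma=1$ on the boundary, and \eqref{ground}
gives $V$.
\end{proof}

\section{Conductivities with the same boundary data}\label{example}

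For the proof of Theorem \ref{counter} we rewrite \eqref{dirichlet} as a
first order system, the discrete Cauchy--Riemann equations \cite{duffin}.
Use the coordinates $i=y+x$ and $j=y-x$. An integer point $(i,j)$ with
$i+j\geq0$ is a vertex of $\HH$ if $i+j$ is even, and the centre of a unit
square if $i+j$ is odd. The \emph{cell} $(i,j)$ has the corners $(i,j)$,
$(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. One of its diagonals is an edge $e$
of $\HH$, and every edge arises from exactly one cell. The edge is vertical
if $i+j$ is even, and we then put $c(i,j)=1/\gamma(e)$. Otherwise it is
horizontal, and we put $c(i,j)=\gamma(e)$. The system is
\begin{equation}\label{CR}
f(i+1,j+1)-f(i,j)=(-1)^{i+j}c(i,j)\bigl(f(i+1,j)-f(i,j+1)\bigr).
\end{equation}
It says that the current through each edge is the difference of the values
of $f$ on the two adjacent squares. Hence a function on $\HH$ is harmonic
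in $\Hi$ if and only if it is the restriction of a solution of \eqref{CR}.
Its boundary values and boundary currents are determined by the values of
$f$ for $i+j\in\{0,1\}$.

Fix $\alpha$ with $3<\alpha^2<\kappa$, and put
\[
\rho=\frac1\alpha,\qquad\mu=\frac{2\alpha}{\alpha^2-1},\qquad
\zeta=\mu\rho=\frac2{\alpha^2-1},\qquad
\beta=\frac{\rho(\mu+\rho)}{\zeta-1}.
\]
The condition $\alpha^2>3$ means precisely that $\zeta<1$. We have
\begin{equation}\label{constants}
1+\mu\rho=\alpha(\mu-\rho),\qquad\mu\rho+\beta=\rho(\beta\mu-\rho).
\end{equation}
Let $c(0,j)=c(j,0)=\rho$ for $j\geq1$, and $c=\alpha$ on all other cells.
The corresponding conductivity $\gamma_0$ equals $\alpha$ on horizontal
edges and $1/\alpha$ on vertical edges, except that the two values are
exchanged along the two zigzag paths that run diagonally upwards from the
vertex $x=0$, $y=1$.

Let $U=\{(i,j):i,j\geq0\}\setminus\{(0,0)\}$. We need two solutions of
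\eqref{CR} on the cells with all corners in $U$, each vanishing on one side
of $U$. Put $\chi(n)=(-1)^{n(n+1)/2}$, so that
\begin{equation}\label{chi}
\chi(n+1)=-(-1)^n\chi(n),\qquad\chi(n+2)=-\chi(n).
\end{equation}
For $i,j\geq1$ define
\[
g(0,j)=0,\qquad g(i,0)=\beta\chi(i)\mu^i,\qquad
g(i,j)=\chi(i+j)\mu^i\rho^j.
\]
Given $\lambda\geq0$, put $t=\lambda\rho/\beta=\lambda(\zeta-1)/(\mu+\rho)$
and define on $U$
\[
g^*(i,j)=t(-1)^{i+j}g(j,i),\qquad
\tau(i,j)=\begin{cases}1+\lambda\zeta^{i+j},&i,j\geq1,\\
1,&ij=0.\end{cases}
\]

\begin{lemma}\label{explicit}
The functions $g$ and $g^*$ solve \eqref{CR} on the cells of $U$. For every
side $pq$ of such a cell,
\begin{equation}\label{tau}
\tau(q)-\tau(p)=g(p)g^*(q)-g(q)g^*(p).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{chi}, the equation for $g$ on a cell with $i,j\geq1$ is the first
identity in \eqref{constants}, and on a cell $(i,0)$ it is the second. On a
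cell $(0,j)$ both sides equal $-\chi(j)\mu\rho^{j+1}$. Since
$c(i,j)=c(j,i)$, the function $g^*$ is a solution too.

Both sides of \eqref{tau} are unchanged when $i$ and $j$ are exchanged, so
it is enough to take $p=(i,j)$ and $q=(i+1,j)$. If $j=0$, both sides
vanish. If $i=0$, the right side is $t\beta\mu\zeta^j=\lambda\zeta^{j+1}$.
If $i,j\geq1$, it is $t(\rho+\mu)\zeta^{i+j}=\lambda(\zeta-1)\zeta^{i+j}$.
These are the increments of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Define $c_\lambda=c$ on the cells with $i<0$ or $j<0$, and
\begin{align*}
c_\lambda(i,j)&=c(i,j)\,
\frac{\tau(i+1,j)\,\tau(i,j+1)}{\tau(i,j)\,\tau(i+1,j+1)},
\qquad(i,j)\in U,\\
c_\lambda(0,0)&=\alpha-\frac{t\zeta^2}{\tau(1,1)}
=\alpha+\frac{1-\zeta}{\mu+\rho}\cdot\frac{\lambda\zeta^2}{1+\lambda\zeta^2}.
\end{align*}
These numbers are positive and define a conductivity $\gamma_\lambda$.
Different values of $\lambda$ give different values of $c_\lambda(0,0)$.
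Moreover $|c_\lambda-c|\leq C\lambda\zeta^{i+j}$ for $i,j\geq0$, with $C$
depending only on $\alpha$. So $\gamma_\lambda-\gamma_0$ decays
exponentially. Since $\alpha^2<\kappa$, the conductivities
$\kappa^{1/2}\gamma_\lambda$ take values in $[1,\kappa]$ for all small
$\lambda$. It remains to prove that
$\Lambda_{\gamma_\lambda}=\Lambda_{\gamma_0}$.

Let $u$ be the bounded solution of \eqref{dirichlet} for $\gamma_0$ with
some given boundary values, and extend it to a solution $f$ of \eqref{CR}.
By Lemma A.1 in the appendix there are functions $F$ and $F^*$ on $U$ with
\[
F(q)-F(p)=g(p)f(q)-g(q)f(p),\qquad
F^*(q)-F^*(p)=g^*(p)f(q)-g^*(q)f(p)
\]
on every side $pq$ of a cell of $U$. Since $g=0$ for $i=0$ and $g^*=0$ for
$j=0$, we may normalize them so that $F=0$ for $i=0$ and $F^*=0$ for $j=0$.
Put
\[
\tilde f=f+\frac{gF^*-g^*F}{\tau}\quad\text{on }U,\qquad
\tilde f=f\quad\text{elsewhere}.
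\]
Then
\begin{equation}\label{same}
\tilde f(i,j)=f(i,j)\qquad\text{if }i\leq0\text{ or }j\leq0.
\end{equation}

We check that $\tilde f$ solves \eqref{CR} with coefficient $c_\lambda$. On
the cells with $i<0$ or $j<0$ this follows from \eqref{same}. On the cells
of $U$ it follows from Lemma \ref{explicit} and Lemma A.1. For the cell
$(0,0)$, note that $F(1,1)=-g(1,1)f(0,1)$, $F^*(1,1)=-g^*(1,1)f(1,0)$ and
$g(1,1)g^*(1,1)=t\zeta^2$. Therefore
\[
\tilde f(1,1)-f(0,0)
=\Bigl(\alpha-\frac{t\zeta^2}{\tau(1,1)}\Bigr)\bigl(f(1,0)-f(0,1)\bigr),
\]
as required.

Next we show that $\tilde f-f$ is bounded. The function $u$ and its
currents are bounded, so $|f(i,j)|\leq C(i+j)$ on $U$. Let $i,j\geq1$.
Summing the increments of $F$ from $(0,j)$ to $(i,j)$ gives
\[
|F(i,j)|\leq C(i+j)^2\max(1,\mu)^i\rho^j.
\]
Since $|g^*(i,j)|=|t|\rho^i\mu^j$, we obtain
\[
|g^*(i,j)F(i,j)|\leq C(i+j)^2\max(\rho,\zeta)^i\zeta^j.
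\]
This is bounded because $\rho<1$ and $\zeta<1$. The term $gF^*$ is
estimated in the same way with $i$ and $j$ exchanged, and $\tau\geq1$.

The restriction of $\tilde f$ to $\HH$ is thus a bounded harmonic function
for $\gamma_\lambda$. By \eqref{same}, $\tilde f=f$ for $i+j\in\{0,1\}$, so
it has the same boundary values and boundary currents as $u$. Bounded
solutions are unique, and therefore
$\Lambda_{\gamma_\lambda}=\Lambda_{\gamma_0}$.
\end{proof}

In this example $n^{-1}\log R_n(\Gamma)\to-\log\alpha^2$ on the two
staircases that start at the origin. So for $K>3$ the number $\epsilon(K)$
in Theorem \ref{main} cannot be replaced by anything larger than $\log3$.

\section*{Appendix}

The following is the composition of two discrete Moutard transformations,
see \cite{NS} and \cite{DGNS}. We verify it in the form used above. For
vectors in $\R^2$ write $(x,y)\wedge(x',y')=xy'-yx'$.

\begin{lemmaA}
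Let $f$ and $\Phi=(g,g^*)$ solve \eqref{CR} on the cells of $U$. Then there
is a function $\Psi:U\to\R^2$ such that
\[
\Psi(q)-\Psi(p)=\Phi(p)f(q)-\Phi(q)f(p)
\]
on every side $pq$ of a cell. Suppose also that $\tau$ has no zeros and
satisfies $\tau(q)-\tau(p)=\Phi(p)\wedge\Phi(q)$ on these sides. Then, for
every such $\Psi$, the function $\tilde f=f+(\Phi\wedge\Psi)/\tau$ solves
\eqref{CR} on the cells of $U$ with the coefficient
\[
c(i,j)\,\frac{\tau(i+1,j)\,\tau(i,j+1)}{\tau(i,j)\,\tau(i+1,j+1)}.
\]
\end{lemmaA}

\begin{proof}
Fix a cell, and use the subscripts $0,1,2,3$ for the corners $(i,j)$,
$(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$. With $b=(-1)^{i+j}c(i,j)$ we have
$f_3-f_0=b(f_1-f_2)$ and $\Phi_3-\Phi_0=b(\Phi_1-\Phi_2)$. The sum of the
prescribed increments of $\Psi$ around the cell is
\[
(\Phi_1-\Phi_2)(f_3-f_0)-(\Phi_3-\Phi_0)(f_1-f_2)=0.
\]
The union of the cells of $U$ is simply connected, so $\Psi$ exists.

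Put $\tilde b=b\tau_1\tau_2/(\tau_0\tau_3)$. We have
$\tau_3-\tau_0=\Phi_1\wedge(\Phi_3-\Phi_0)=-b\,\Phi_1\wedge\Phi_2$. Any
three vectors in the plane satisfy
$(\Phi_1\wedge\Phi_2)\Phi_0=(\Phi_0\wedge\Phi_2)\Phi_1-(\Phi_0\wedge\Phi_1)\Phi_2$.
Hence
\[
\tau_0\Phi_3-\tau_3\Phi_0
=b\bigl(\tau_0(\Phi_1-\Phi_2)+(\Phi_1\wedge\Phi_2)\Phi_0\bigr)
=b(\tau_2\Phi_1-\tau_1\Phi_2).
\]
This says that $\Phi/\tau$ satisfies the equation with $\tilde b$ in place
of $b$. In checking the equation for $\tilde f$ on this cell we may
therefore subtract a constant from $\Psi$, and we assume that $\Psi_0=0$.
Then
\[
\Psi_1=\Phi_0f_1-\Phi_1f_0,\qquad\Psi_2=\Phi_0f_2-\Phi_2f_0,\qquad
\Psi_3=b(\Phi_2f_1-\Phi_1f_2).
\]
It follows that
\[
\tilde f_0=f_0,\qquad\tilde f_1=\frac{\tau_0f_1}{\tau_1},\qquad
\tilde f_2=\frac{\tau_0f_2}{\tau_2},\qquad
\tilde f_3=f_0+\frac{b(\tau_2f_1-\tau_1f_2)}{\tau_3},
\]
and so $\tilde f_3-\tilde f_0=\tilde b(\tilde f_1-\tilde f_2)$.
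\end{proof}

\end{document}
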